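\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{defi}[theo]{Definition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cV}{\mathcal V}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Short-time parametrix for the Fokker--Planck semigroup\\ by freezing the force}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
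\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Alphonse, Bouclet and L\'eautaud which approximates the Fokker--Planck semigroup, to any order in small time, by a Fourier integral operator with complex phase. The amplitudes are obtained by integrating along explicit parabolas, so the Hamiltonian flow is never used. The $L^p$ bounds reduce to Young's inequality, and the existence of the semigroup is deduced from the first term of the parametrix. The proof also covers $p=1$.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

\subsection{Context}

The kinetic Fokker--Planck equation governs the density, in position and velocity $(x,v)\in\R^{2n}$, of Brownian particles moving in a potential $V$. Once the density is divided by the square root of the Maxwellian, it reads $m\partial_tu+\cP u=0$, where $m,\beta,\gamma>0$ are physical constants and
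\[
	\cP=mv\cdot\partial_x-\nabla V(x)\cdot\partial_v
	+\frac\gamma\beta\Big(-\Delta_v+\frac{m^2\beta^2}{4}|v|^2-\frac{m\beta n}{2}\Big).
\]
We assume throughout that
\begin{equation}\label{e:V}
	V\in C^\infty(\R^n;\R),\qquad \partial^\alpha V\in L^\infty(\R^n)\quad\text{for }|\alpha|\geq2.
\end{equation}
Under this assumption, Alphonse, Bouclet and L\'eautaud \cite[Theorem 1.4]{ABL} constructed a parametrix for $e^{-\frac tm\cP}$ on $L^p=L^p(\R^{2n})$, from which they derived smoothing, resolvent and eigenvalue estimates. Our aim is to prove their theorem by simpler means. The argument of \cite{ABL}, which is the only one we know of, is changed in three places.
\begin{itemize}
	\item In \cite{ABL}, the transport equations for the amplitudes are solved exactly along the Hamiltonian flow. This requires bounds on all derivatives of the flow and on the variation of $\nabla V$ along it, obtained from the Gr\"onwall lemma and the Fa\`a di Bruno formula \cite[Proposition 2.8, Lemmas 2.10 and 2.11]{ABL}. Our main observation is that these equations need not be solved. If the force is frozen at the base point, the trajectories become parabolas, and the error is smaller than one which the iteration makes anyway.
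	\item The $L^p$ bounds of \cite[Section 3.1]{ABL} go through pseudodifferential operators, whose symbol estimates involve all derivatives of an inverse diffeomorphism. We write each term as a convolution, followed by a change of variables and a multiplication. No inverse map appears.
	\item The semigroup and the Duhamel formula are obtained in \cite[Appendix A]{ABL} from the equality of the minimal and maximal domains, proved by commutator estimates. Here the parametrix itself gives the range condition of the Lumer--Phillips theorem, and the Duhamel formula is only needed for Schwartz functions.
\end{itemize}
No result of \cite{ABL} is used in the proofs.

\subsection{The parametrix}

Set $G=\frac1m\nabla V$, $a=\frac{\gamma}{\beta m}$, $b=\frac{\gamma m\beta}{4}$ and $c=\frac{\gamma n}2$, so that
\[
	P:=\tfrac1m\cP=v\cdot\partial_x-G(x)\cdot\partial_v-a\Delta_v+b|v|^2-c.
\]
The Jacobian matrix $G'$ is symmetric, and it is bounded with all its derivatives by \eqref{e:V}. The first statement defines the semigroup.

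\begin{theo}\label{t:semigroup}
Let $p\in[1,\infty)$. The operator $-P$ with domain $C_c^\infty(\R^{2n})$ is closable in $L^p$. Its closure generates a strongly continuous semigroup $e^{-tP}=e^{-\frac tm\cP}$, of norm at most $e^{ct}$.
\end{theo}

A particle which is at $(x,v)$ and feels the constant acceleration $-G(x)$ was, a time $t$ earlier, at
\[
	F_t(x,v)=\Big(x-tv-\frac{t^2}2G(x),\ v+tG(x)\Big).
\]
The phase is
\begin{equation}\label{e:psi}
	\psi(t,x,v,\xi,\eta)=F_t(x,v)\cdot(\xi,\eta)+i\int_0^t\big(a|\eta-r\xi|^2+b|v+rG(x)|^2\big)\,dr.
\end{equation}
This is the phase of \cite{ABL}, since computing the integral gives
\begin{equation}\label{e:Impsi}
	\Im\psi=a\,q\big(t^{\frac12}\eta,-t^{\frac32}\xi\big)+b\,q\big(t^{\frac12}v,t^{\frac32}G(x)\big),
	\qquad q(y,z)=\Big|y+\frac z2\Big|^2+\frac13\Big|\frac z2\Big|^2 .
\end{equation}
The quadratic form $q$ is positive definite. The amplitude classes are also those of \cite{ABL}.

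\begin{defi}\label{d:classes}
Let $\mu_t(x,v)=1+t^{\frac12}|v|+t^{\frac32}|\nabla V(x)|$, $\nu\in\R$ and $\delta,d\geq0$. A continuous function $f$ on $(0,1)\times\R^{2n}$, of class $C^\infty$ in $(x,v)$, belongs to $\cV^{\nu,\delta}$ if
\[
	|\partial_x^\alpha\partial_v^{\alpha'}f(t,x,v)|\leq C_{\alpha\alpha'}\,t^{\nu+\frac{|\alpha'|}2}\mu_t(x,v)^\delta
	\qquad\text{for all }\alpha,\alpha'\in\N^n.
\]
The class $\cA^{\nu,d}$ consists of the functions
\begin{equation}\label{e:A}
	A=\sum_{|\kappa|+|\kappa'|\leq d}f_{\kappa\kappa'}(t,x,v)\,\big(t^{\frac32}\xi\big)^\kappa\big(t^{\frac12}\eta\big)^{\kappa'},
	\qquad f_{\kappa\kappa'}\in\cV^{\nu,d-|\kappa|-|\kappa'|}.
\end{equation}
\end{defi}

For $A\in\cA^{\nu,d}$, $t\in(0,1)$ and $u$ in the Schwartz space $\cS=\cS(\R^{2n})$, let
\begin{equation}\label{e:E}
	\big(\cE_A(t)u\big)(x,v)=(2\pi)^{-2n}\iint e^{i\psi(t,x,v,\xi,\eta)}A(t,x,v,\xi,\eta)\,\hat u(\xi,\eta)\,d\xi\,d\eta,
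\end{equation}
where $\hat u(\xi,\eta)=\iint e^{-iy\cdot\xi-iw\cdot\eta}u(y,w)\,dy\,dw$. For small $t$, this operator extends to $L^p$ by Lemma~\ref{l:Lp} below. When $\nu>0$, we set $\cE_{1+A}(0)=I$, in accordance with Fourier inversion. For $1<p<\infty$, the following statement is \cite[Theorem 1.4]{ABL}.

\begin{theo}[Short-time parametrix]\label{t:main}
There are $t_0\in(0,1)$ and amplitudes $A_k\in\cA^{k,2k}$, $R_k\in\cA^{k,2k+2}$, $k\geq1$, with the following property. For all $p\in[1,\infty)$, $N\geq1$, $t\in[0,t_0]$ and $u\in L^p$,
\begin{equation}\label{e:main}
	e^{-\frac tm\cP}u=\cE_{1+A_1+\dots+A_N}(t)u-\frac1m\int_0^te^{-\frac{t-s}m\cP}\,\cE_{R_N}(s)u\,ds.
\end{equation}
The $L^p$ norm of the last term is at most $C_Nt^{N+1}\|u\|_{L^p}$.
\end{theo}

\begin{rema}
The amplitudes are given by the closed formula \eqref{e:formula}. They need not coincide with those chosen in \cite{ABL}, but they lie in the same classes and satisfy the same identity as in \cite[Proposition 2.9]{ABL}, namely \eqref{e:LA}.
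\end{rema}

\begin{rema}
(1) The phase, the classes $\cA^{\nu,d}$, the idea of factoring out the composition with $F_t$, and the general plan (conjugate by $e^{i\psi}$, correct the error step by step, apply the Duhamel formula) are taken from \cite{ABL}. Freezing coefficients and iterating on the error is the method of Levi \cite{Levi}. It has been applied to the kernels of kinetic operators in \cite{Polidoro,DM,AACS}, among others, starting from the Gaussian of Kolmogorov \cite{Kolmogorov}. The usual integral formula for the covariance of this Gaussian suggested \eqref{e:psi}. We apply Levi's idea only to the first-order operator acting on the amplitudes. Other parametrices for kinetic operators are due to Lebeau \cite{Lebeau} and Smith \cite{Smith}.

(2) For $1<p<\infty$, Theorem~\ref{t:semigroup} is contained in \cite[Theorem 1.1]{ABL}, which allows $C^2$ potentials with bounded Hessian; Theorem~\ref{t:main} does not require this generality. For bounded $V$ and $\nabla V$, see also \cite{WZ}. Our accretivity estimate is a condensed form of the standard regularization used in \cite[Lemma A.2]{ABL}. Our proof of the range condition is close to the uniqueness argument of Bass and Perkins \cite{BP} for martingale problems. A parametrix is also used to identify a generator in \cite{KK}, and its Laplace transform serves in \cite[Section 4]{ABL} to locate the spectrum.
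\end{rema}

\noindent\textit{Outline of the article.} The amplitudes are constructed in Section~\ref{s:parametrix}. In Section~\ref{s:Lp}, we bound the operators $\cE_A(t)$ and prove Theorem~\ref{t:main}. The semigroup is not used before Section~\ref{s:duhamel}, and Appendix~\ref{s:semigroup} derives Theorem~\ref{t:semigroup} from the results preceding that section.

\section{Parametrix of the semigroup}\label{s:parametrix}

In this section, we only consider functions which are $C^\infty$ in all variables up to $t=0$. Every operator below preserves this property, so only the estimates of Definition~\ref{d:classes} have to be checked. The class $\cA^{\nu,d}$ grows when $\nu$ decreases or $d$ increases. The definition and the Leibniz rule give
\begin{equation}\label{e:rules}
	\cA^{\nu,d}\cA^{\nu',d'}\subset\cA^{\nu+\nu',d+d'},\qquad
	\partial_x\cA^{\nu,d}\subset\cA^{\nu,d},\qquad
	\partial_v\cA^{\nu,d}\subset\cA^{\nu+\frac12,d},
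\end{equation}
and by \eqref{e:V} we have, componentwise,
\begin{equation}\label{e:table}
	t\in\cA^{1,0},\qquad G'\in\cA^{0,0},\qquad v,\eta\in\cA^{-\frac12,1},\qquad G,\xi\in\cA^{-\frac32,1}.
\end{equation}

\subsection{The phase}

We introduce the operators
\[
	X=\partial_t+v\cdot\partial_x-G(x)\cdot\partial_v,\qquad L=e^{-i\psi}(\partial_t+P)e^{i\psi}.
\]
Since $Xx=v$, $Xv=-G$ and $XG=G'v$, we have
\begin{equation}\label{e:XF}
	XF_t=\Big(-\frac{t^2}2G'v,\ tG'v\Big).
\end{equation}

\begin{prop}[Conjugation by the phase]\label{p:phase}
The operator $M=L-X$ maps $\cA^{\nu,d}$ into $\cA^{\nu,d+2}$.
\end{prop}

\begin{proof}
Let $\zeta=\eta-t\xi$. For fixed $r$, we have $X|v+rG|^2=-\partial_r|v+rG|^2+2r(v+rG)\cdot G'v$. Together with \eqref{e:psi} and \eqref{e:XF}, this gives
\[
	iX\psi=-a|\zeta|^2-b|v|^2+\theta\cdot G'v,\qquad
	\theta=i\Big(t\eta-\frac{t^2}2\xi\Big)-b\Big(t^2v+\frac{2t^3}3G\Big).
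\]
Moreover $e^{-i\psi}\partial_ve^{i\psi}=Z+i\zeta$, where $Z=\partial_v-bt(2v+tG)$ commutes with $\zeta$. Hence
\[
	M=iX\psi-a(Z+i\zeta)\cdot(Z+i\zeta)+b|v|^2-c=\theta\cdot G'v-a(Z+2i\zeta)\cdot Z-c.
\]
By \eqref{e:rules} and \eqref{e:table}, $\theta\in\cA^{\frac12,1}$, both $G'v$ and $\zeta$ belong to $\cA^{-\frac12,1}$, and $Z$ maps $\cA^{\nu,d}$ into $\cA^{\nu+\frac12,d+1}$. This proves the claim.
\end{proof}

\subsection{The amplitude}

Because of $M$, even an exact inverse of $X$ would only invert $L$ up to an error mapping $\cA^{\nu,d}$ into $\cA^{\nu+1,d+2}$. We can thus afford an error of this size when inverting $X$. For $j\in\N$, let
\[
	(J_jB)(t,x,v,\xi,\eta)=\int_0^t(t-s)^j\,B\big(s,F_{t-s}(x,v),\xi,\eta\big)\,ds.
\]

\begin{prop}[Integration along parabolas]\label{p:J}
If $B\in\cA^{\nu,d}$ with $\nu\geq0$, then
\[
	J_jB\in\cA^{\nu+j+1,d}\qquad\text{and}\qquad XJ_0B-B\in\cA^{\nu+2,d+1}.
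\]
\end{prop}

\begin{proof}
The chain rule and \eqref{e:XF} give
\begin{align}
	\partial_vJ_j&=J_j\partial_v-J_{j+1}\partial_x,\label{e:Jv}\\
	\partial_xJ_j&=J_j\partial_x+G'\big(J_{j+1}\partial_v-\tfrac12J_{j+2}\partial_x\big),\label{e:Jx}\\
	XJ_0&=I+G'v\cdot\big(J_1\partial_v-\tfrac12J_2\partial_x\big).\label{e:JX}
\end{align}
By \eqref{e:JX} and \eqref{e:rules}, the second assertion follows from the first. Now $J_j$ acts separately on the coefficient of each monomial $\xi^\kappa\eta^{\kappa'}$, and $B\in\cA^{\nu,d}$ means that this coefficient lies in $\cV^{\nu+(3|\kappa|+|\kappa'|)/2,\,d-|\kappa|-|\kappa'|}$. It is therefore enough to show that, for all $j\in\N$, $\nu\geq0$ and $f\in\cV^{\nu,\delta}$,
\begin{equation}\label{e:Jbound}
	|\partial_x^\alpha\partial_v^{\alpha'}J_jf|\leq C\,t^{\nu+j+1+\frac{|\alpha'|}2}\mu_t^\delta.
\end{equation}
We use induction on $|\alpha|+|\alpha'|$. If $0\leq s\leq t<1$ and $(y,w)=F_{t-s}(x,v)$, then
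\[
	|w|\leq|v|+t|G(x)|,\qquad |G(y)|\leq|G(x)|+\|G'\|_{L^\infty}\big(t|v|+t^2|G(x)|\big).
\]
Thus $\mu_s(y,w)\leq C\mu_t(x,v)$, which gives \eqref{e:Jbound} for $\alpha=\alpha'=0$. To add one derivative, apply $\partial_x^\alpha\partial_v^{\alpha'}$ to \eqref{e:Jv} or \eqref{e:Jx}, and use the induction hypothesis for $\partial_vf\in\cV^{\nu+\frac12,\delta}$ and $\partial_xf\in\cV^{\nu,\delta}$. Both terms of \eqref{e:Jv} gain at least the required factor $t^{\frac12}$. No term of \eqref{e:Jx} loses a power of $t$, because $G'$ is independent of $v$ and bounded with all its derivatives.
\end{proof}

The amplitudes are now the terms of a Neumann series. Let $Q=I-LJ_0$, let $B_0=L1$ be the image of the constant function $1$, and set
\begin{equation}\label{e:formula}
	A_k=-J_0Q^{k-1}B_0\quad(k\geq1),\qquad R_N=mQ^NB_0\quad(N\geq0).
\end{equation}

\begin{prop}[The amplitudes]\label{p:amplitudes}
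We have $A_k\in\cA^{k,2k}$, $R_N\in\cA^{N,2N+2}$ and, for all $N\geq0$,
\begin{equation}\label{e:LA}
	L(1+A_1+\dots+A_N)=\tfrac1mR_N.
\end{equation}
\end{prop}

\begin{proof}
By Propositions~\ref{p:phase} and~\ref{p:J}, $B_0=M1\in\cA^{0,2}$, and $Q=(I-XJ_0)-MJ_0$ maps $\cA^{\nu,d}$ into $\cA^{\nu+1,d+2}$ for $\nu\geq0$. Hence $Q^kB_0\in\cA^{k,2k+2}$ and $A_k\in\cA^{k,2k}$. Since $LA_k=Q^kB_0-Q^{k-1}B_0$, the sum in \eqref{e:LA} telescopes.
\end{proof}

\section{\texorpdfstring{$L^p$}{Lp} boundedness and the Duhamel formula}\label{s:Lp}

\subsection{Study of the Fourier integral operators}

Since $G'$ is bounded, we can fix $t_0\in(0,1)$ such that $\|dF_t-I\|\leq\frac12$ on $\R^{2n}$ for $t\in[0,t_0]$. For such $t$,
\begin{equation}\label{e:F}
	F_t\text{ is injective},\qquad|\det dF_t|\geq4^{-n},\qquad|F_t(z)|\geq\tfrac12|z|-C\quad(z\in\R^{2n}).
\end{equation}
From now on, $p\in[1,\infty)$.

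\begin{lemm}\label{l:Lp}
Let $A\in\cA^{\nu,d}$ with $\nu\in\R$. For $t\in(0,t_0]$, the operator $\cE_A(t)$ preserves $\cS$, satisfies $\|\cE_A(t)\|_{L^p\to L^p}\leq Ct^\nu$, and is strongly continuous in $t$ on $L^p$. Moreover, $\cE_1(t)\to I$ strongly as $t\to0^+$.
\end{lemm}

\begin{proof}
We may assume that \eqref{e:A} has a single term, with coefficient $f$. Define $g\in\cS$ by $\hat g(\xi,\eta)=\xi^\kappa\eta^{\kappa'}e^{-aq(\eta,-\xi)}$, and let
\[
	g_t(x,v)=t^{-2n}g\big(t^{-\frac32}x,t^{-\frac12}v\big),\qquad
	h_t(x,v)=f(t,x,v)\,e^{-bq(t^{1/2}v,\,t^{3/2}G(x))}.
\]
By \eqref{e:Impsi} and Fourier inversion,
\begin{equation}\label{e:factor}
	\cE_A(t)u=h_t\cdot\big((g_t*u)\circ F_t\big).
\end{equation}
We have $\|g_t\|_{L^1}=\|g\|_{L^1}$, and $|h_t|\leq Ct^\nu$ because $q$ is positive definite. By \eqref{e:F}, composition with $F_t$ has norm at most $4^n$ on $L^p$. The norm bound thus follows from Young's inequality. For fixed $t$, all derivatives of $h_t$ and $F_t$ grow at most polynomially, so the last inequality of \eqref{e:F} shows that \eqref{e:factor} belongs to $\cS$ when $u$ does.

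The three operations in \eqref{e:factor} are locally uniformly bounded for $t\in(0,t_0]$, and each is strongly continuous. For the multiplication, this follows from dominated convergence. For the convolution, it follows from the continuity of $t\mapsto g_t\in L^1$. For the composition, it holds on $C_c^\infty$ by \eqref{e:F} and dominated convergence, hence on $L^p$ by density. If $A=1$, then $\int g=1$, so $(g_t)$ is an approximate identity, while $h_t\to1$ and $F_t(z)\to z$ pointwise as $t\to0^+$. In this case the three operations are uniformly bounded and tend strongly to $I$.
\end{proof}

\begin{prop}[Approximate solutions]\label{p:approx}
Let $N\geq0$, $u\in\cS$ and $U(t)=\cE_{1+A_1+\dots+A_N}(t)u$. Then $U$ takes its values in $\cS$, belongs to $C^0([0,t_0];L^p)\cap C^1((0,t_0];L^p)$, and satisfies
\begin{equation}\label{e:approx}
	U'(t)+PU(t)=\tfrac1m\cE_{R_N}(t)u,\qquad U(0)=u.
\end{equation}
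\end{prop}

\begin{proof}
Lemma~\ref{l:Lp} shows that $U(t)\in\cS$ and that $U$ is continuous on $[0,t_0]$. Differentiating \eqref{e:E} under the integral sign and using \eqref{e:LA}, we obtain \eqref{e:approx} pointwise in $(x,v)$. In the same way, with $A=1+A_1+\dots+A_N$, we have $\partial_tU=\cE_B(t)u$ pointwise, where
\[
	B=i(\partial_t\psi)A+\partial_tA=i(\partial_t\psi)A+\tfrac1mR_N-(v\cdot\partial_x-G\cdot\partial_v+M)A.
\]
As $\partial_t\psi$ is a polynomial in $t,v,G,\xi,\eta$, the amplitude $B$ belongs to some $\cA^{\nu,d}$. By Lemma~\ref{l:Lp}, $\partial_tU$ is then continuous from $(0,t_0]$ to $L^p$. Integrating it in time shows that $U\in C^1((0,t_0];L^p)$.
\end{proof}

\subsection{The remainder}\label{s:duhamel}

\begin{proof}[Proof of Theorem~\ref{t:main}]
The operator $P$ is continuous on $\cS$, in which $C_c^\infty$ is dense, so $\cS$ is contained in the domain of the closure of $P$. Let $u\in\cS$ and let $U$ be as in Proposition~\ref{p:approx}. The function $s\mapsto e^{-(t-s)P}U(s)$ is continuous on $[0,t]$, and its derivative on $(0,t)$ is
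\[
	e^{-(t-s)P}\big(U'(s)+PU(s)\big)=\tfrac1me^{-(t-s)P}\cE_{R_N}(s)u.
\]
By Lemma~\ref{l:Lp}, the right-hand side is continuous in $s$, with norm at most $C_Ns^N\|u\|_{L^p}$. Integration over $(0,t)$ gives \eqref{e:main} and the bound on its last term. Both extend to $u\in L^p$ by density.
\end{proof}

\appendix

\section{Domain and semigroup}\label{s:semigroup}

We use the Lumer--Phillips theorem in the following form \cite[Proposition II.3.14 and Theorem II.3.15]{EN}. Let $T$ be a densely defined operator on a Banach space such that $\|(\lambda+T)u\|\geq\lambda\|u\|$ for all $\lambda>0$ and $u\in D(T)$. If $\lambda+T$ has dense range for some $\lambda>0$, then $-T$ is closable and its closure generates a strongly continuous contraction semigroup.

\begin{proof}[Proof of Theorem~\ref{t:semigroup}]
We check the two conditions for $T=P+c$ with domain $C_c^\infty$.

\smallskip\noindent\emph{Accretivity.} Let $u\in C_c^\infty$, $\eps\in(0,1]$ and $u_\eps=(|u|^2+\eps^2)^{\frac12}$. The function $\Theta(z)=\frac1p\big((|z|^2+\eps^2)^{\frac p2}-\eps^p\big)$ is smooth and convex on $\mathbb C=\R^2$. Since $a,b>0$, the chain rule gives
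\[
	\Re\big(u_\eps^{p-2}\,\bar u\,Tu\big)\geq(v\cdot\partial_x-G\cdot\partial_v-a\Delta_v)\,\Theta(u).
\]
The right-hand side is the divergence of a compactly supported vector field, so its integral vanishes. Therefore, for $\lambda>0$,
\[
	\lambda\int u_\eps^{p-2}|u|^2\leq\Re\int u_\eps^{p-2}\,\bar u\,(\lambda+T)u\leq\int u_\eps^{p-1}\,|(\lambda+T)u|.
\]
The integrands are bounded uniformly in $\eps$ and vanish outside the support of $u$. Letting $\eps\to0$ and using H\"older's inequality, we get $\lambda\|u\|_{L^p}\leq\|(\lambda+T)u\|_{L^p}$.

\smallskip\noindent\emph{Density of the range.} It suffices to show that $(\lambda+P)C_c^\infty$ is dense in $L^p$ for all large $\lambda$. Let $\phi\in L^{p'}$ annihilate this space, where $\frac1p+\frac1{p'}=1$. Then $\phi$ also annihilates $(\lambda+P)\cS$. Let $u\in\cS$ and $U(t)=\cE_1(t)u$. Proposition~\ref{p:approx} with $N=0$ gives
\[
	\frac d{dt}\Big(e^{-\lambda t}\langle\phi,U(t)\rangle\Big)
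	=e^{-\lambda t}\langle\phi,U'(t)+PU(t)\rangle
	=\tfrac1me^{-\lambda t}\langle\phi,\cE_{R_0}(t)u\rangle.
\]
We integrate over $(0,t_0)$ and apply Lemma~\ref{l:Lp} to the amplitudes $1$ and $R_0\in\cA^{0,2}$. This yields
\[
	|\langle\phi,u\rangle|\leq C\big(e^{-\lambda t_0}+\lambda^{-1}\big)\|\phi\|_{L^{p'}}\|u\|_{L^p},
\]
with $C$ independent of $\lambda$, $\phi$ and $u$. For large $\lambda$, taking the supremum over $u$ gives $\|\phi\|_{L^{p'}}\leq\frac12\|\phi\|_{L^{p'}}$. Hence $\phi=0$, and the range is dense by the Hahn--Banach theorem.
\end{proof}

\begin{rema}
The equality of the minimal and maximal domains was not needed, but it follows when $1<p<\infty$. Suppose that $f\in L^p$ and that $Pf\in L^p$ in the sense of distributions. For large $\lambda$, there is $f_0$ in the domain of the closure such that $(\lambda+P)(f-f_0)=0$. The reflection $v\mapsto-v$ conjugates $P$ to its transpose, so $(f-f_0)(x,-v)$ annihilates $(\lambda+P)C_c^\infty$. This space is dense in $L^{p'}$, and thus $f=f_0$.
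\end{rema}

\end{document}
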